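\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\title{A Short Proof of the Medianity of Resonance Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tratnik and Ye conjectured, and Wang and Kang proved using $\mathrm{CAT}(0)$ cube complexes, that the resonance graph of a graph on a closed surface has median components, provided that at least one face may not be flipped. We give a short elementary proof for arbitrary embeddings. Counting flips with signs turns the matchings of a component into integer solutions of inequalities in at most two variables, and such inequalities are preserved by the coordinatewise median. The proof also shows that the face quotients, previously known to be trees, are paths, and that all even faces may be allowed if the surface is orientable and the graph is not bipartite.
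\end{abstract}

\section{Introduction}\label{sec:intro}
A perfect matching of a graph $G=(V(G),E(G))$ is an edge set that covers each vertex once. When it contains every second edge around a face, exchanging these for the remaining edges of the face gives another perfect matching. Resonance graphs record such exchanges. They were introduced for benzenoid systems by Gr\"undler \cite{Grundler} and by Zhang, Guo, and Chen \cite{ZhangGuoChen}.

The plane bipartite case is well understood. There the matchings in a component form a distributive lattice, by work of Propp \cite{Propp} and of Lam and Zhang \cite{LamZhang}. Medianity was obtained for catacondensed even ring systems by Klav\v zar, \v Zigert, and Brinkmann \cite{KZB}, and for plane weakly elementary bipartite graphs by Zhang, Lam, and Shiu \cite{ZLS}. For fullerenes, which are not bipartite, Tratnik and \v Zigert Pleter\v sek \cite{TratnikPletersek} conjectured that the components are still median.

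Our setting is that of \cite{TratnikYe,WangKang}. Throughout, $G$ is a finite simple graph embedded in a connected closed surface $\Sigma$, which may be nonorientable. The components of $\Sigma\setminus G$ are the \emph{faces}, and they form the set $\F(G)$. They need not be discs, and $G$ need not be connected. Call a face $f$ \emph{even} when its frontier is a cycle of even length, and let $E(f)$ be the edge set of that cycle. Given a set $\F$ of even faces, the \emph{resonance graph} $R(G;\F)$ joins two perfect matchings $M,N$ of $G$ when their symmetric difference $M\triangle N$ equals $E(f)$ for some $f\in\F$. We call this edge a \emph{flip} of $f$.

In a connected graph $H$ with distance $d_H$, the \emph{interval} $I_H(x,y)$ consists of the vertices on shortest $x$--$y$ paths. We call $H$ \emph{median} when
\[
 |I_H(x,y)\cap I_H(y,z)\cap I_H(z,x)|=1\qquad\text{for all }x,y,z\in V(H).
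\]

Tratnik and Ye \cite{TratnikYe} showed that for $\F\ne\F(G)$ the components of $R(G;\F)$ are induced subgraphs of hypercubes. They conjectured the following stronger statement, which Wang and Kang recently proved.

\begin{theorem}[Wang and Kang {\cite[Theorem~1.2]{WangKang}}]\label{thm:main}
If $\F$ is a set of even faces of $G$ and $\F\ne\F(G)$, then each component of $R(G;\F)$ is median.
\end{theorem}

Their proof, the only earlier one we know, propagates parities around a face in order to cancel closed sequences of flips. This makes an associated cube complex simply connected. They then invoke the link criterion, the Cartan--Hadamard theorem, and Chepoi's theorem \cite{Chepoi} on one-skeleta of $\mathrm{CAT}(0)$ cube complexes.

We instead write down the median. Give the two directions of flipping each face opposite signs, in any way, and let the \emph{height} of a face be its signed number of flips, counted from a fixed matching. The median of three matchings is obtained by taking the middle height at every face. This works because an edge lies on at most two faces.

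The ingredients have precedents. Heights are classical for bipartite graphs in the plane; see Thurston \cite{Thurston} and Propp \cite{Propp}. In that case the signs can be chosen coherently, so that heights are closed under maximum and minimum. Our independence lemma is an integer version of a parity argument in \cite[Lemma~3.1]{TratnikYe} and \cite[Lemma~2.2]{WangKang}. That the median preserves two-variable inequalities appears in Bodirsky and Mamino \cite{BodirskyMamino} and in Kimura and Suzuki \cite[Proposition~3.2]{KimuraSuzuki}. Our last step is the grid form of a known argument about majority-closed subsets of a hypercube; see Mulder \cite{Mulder} and Gopalan, Kolaitis, Maneva, and Papadimitriou \cite[Section~4]{GKMP}. The contribution here is the observation that heights exist without coherent signs and that the median, unlike the maximum and minimum, is indifferent to the signs. None of the cited results is assumed: we prove every step, and the steps are short.

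Heights also identify the face quotients of Tratnik and Ye. For a component $H$ and $f\in\F$, let $T_f$ be the simple graph obtained from $H$ by contracting all edges other than the flips of $f$, and let $q_f:V(H)\to V(T_f)$ be the quotient map. The next result was proved with trees in place of paths in \cite[Theorem~1.3]{WangKang}.

\begin{theorem}\label{thm:paths}
In the situation of Theorem~\ref{thm:main}, each $T_f$ is a path, and $(q_f)_{f\in\F}$ embeds $H$ isometrically in the Cartesian product of these paths.
\end{theorem}

Section~\ref{sec:incidence} contains the one topological lemma, and Section~\ref{sec:heights} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:paths} derives Theorem~\ref{thm:paths} and some corollaries, including a case in which no face has to be excluded.

\section{Facial incidences and independence}\label{sec:incidence}
We identify a set of edges with its characteristic vector in $\Z^{E(G)}$. For each $f\in\F$, fix a vector $\chi_f\in\Z^{E(G)}$ whose entries are alternately $+1$ and $-1$ around the boundary of $f$, and zero elsewhere. Either of the two choices will do. For perfect matchings $M$ and $N$,
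\begin{equation}\label{eq:flip}
 M\triangle N=E(f)\quad\Longleftrightarrow\quad N-M=\pm\chi_f,
\end{equation}
because $N-M$ has support $M\triangle N$, and two adjacent edges cannot belong to the same matching.

\begin{lemma}\label{lem:independence}
Each edge lies on the boundary of at most two faces. If $\F\ne\F(G)$, the vectors $\chi_f$, $f\in\F$, are linearly independent.
\end{lemma}
\begin{proof}
An edge lies on the boundary of just those faces that occupy its two local sides, which gives the first claim.

Suppose that $\sum_{f\in\F}c_f\chi_f=0$ and that $B=\{f\in\F:c_f\ne0\}$ is nonempty. Some face lies outside $B$, since $\F\ne\F(G)$. Join a face in $B$ to a face outside $B$ by an arc in $\Sigma$ that misses the vertices and crosses the edges finitely often. At some crossing, say of the edge $e$, the arc passes from a face $g\in B$ to a face outside $B$. Then $g$ is the only face of $B$ with $e$ on its boundary, so $\sum_f c_f\chi_f(e)=\pm c_g\ne0$, a contradiction.
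\end{proof}

\section{Heights and medianity}\label{sec:heights}
Regard $\Z^{\F}$ as a grid, with $x$ adjacent to $y$ when $\|x-y\|=1$ in the $\ell_1$ norm, and regard its subsets as induced subgraphs. Let $m(x,y,z)$ be the point whose $f$-coordinate is the middle value of $x_f,y_f,z_f$. The \emph{box} $[x,y]$ consists of the points $z$ with $z_f$ weakly between $x_f$ and $y_f$ for every $f$; equivalently, $\|x-z\|+\|z-y\|=\|x-y\|$. Looking at one coordinate at a time gives
\begin{equation}\label{eq:boxes}
 [x,y]\cap[y,z]\cap[z,x]=\{m(x,y,z)\}.
\end{equation}

Assume $\F\ne\F(G)$, let $H$ be a component of $R(G;\F)$, and choose $M_*\in V(H)$. Put
\[
 \Phi(x)=M_*+\sum_{f\in\F}x_f\chi_f,\qquad
 P=\{x\in\Z^{\F}:0\le\Phi(x)(e)\le1\text{ for all }e\in E(G)\},
\]
and let $C$ be the component of $P$ that contains the origin.

\begin{lemma}\label{lem:model}
The map $\Phi$ restricts to a graph isomorphism from $C$ onto $H$.
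\end{lemma}
\begin{proof}
Over the edges at any vertex, the entries of each $\chi_f$ sum to $0$, so those of $\Phi(x)$ sum to $1$. Hence $\Phi(x)$ is a perfect matching exactly when $x\in P$. For such $x$, \eqref{eq:flip} says that the neighbours of $\Phi(x)$ in $R(G;\F)$ are the perfect matchings of the form $\Phi(x)\pm\chi_f$. These are precisely the images of the neighbours of $x$ in $P$. Since $\Phi(0)=M_*$ and $\Phi$ is injective by Lemma~\ref{lem:independence}, the claim follows.
\end{proof}

\begin{lemma}\label{lem:closed}
If $x,y,z\in P$, then $m(x,y,z)\in P$.
\end{lemma}
\begin{proof}
Write $w=m(x,y,z)$ and fix an edge $e$. For each $f\in\F$, the inequality
\[
 \chi_f(e)\,w_f\ge\chi_f(e)\,p_f
\]
fails for at most one of the three choices $p=x,y,z$, because $w_f$ is the middle value. It can fail only if $e\in E(f)$, and there are at most two such faces. So one choice of $p$ satisfies it for every $f$. Summing over $f$ gives $\Phi(w)(e)\ge\Phi(p)(e)\ge0$. The same argument with the inequality reversed gives $\Phi(w)(e)\le1$.
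\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model}, it is enough to show that $C$ is median. Let $x,y,z\in C$. The map $p\mapsto m(x,y,p)$ sends $P$ into $P\cap[x,y]$, by Lemma~\ref{lem:closed}. It fixes $x$, and it takes adjacent points to adjacent or equal points. Applying it to a path in $C$ from $x$ to $z$, and omitting stationary steps, we obtain
\[
 \text{a walk in $P\cap[x,y]$ from $x$ to $m(x,y,z)$.}
\]
In particular, $m(x,y,z)\in C$.

Now take $z=y\ne x$. The walk then ends at $y$, and its first step reaches a point $x'\in C\cap[x,y]$, for which $\|x'-y\|=\|x-y\|-1$. Induction on $\|x-y\|$ gives $d_C(x,y)\le\|x-y\|$, and the reverse inequality holds in any subgraph of the grid. Therefore
\begin{equation}\label{eq:isometric}
 d_C(x,y)=\|x-y\|\qquad\text{and}\qquad I_C(x,y)=C\cap[x,y]
\end{equation}
for all $x,y\in C$. By \eqref{eq:boxes}, the three intervals determined by any $x,y,z\in C$ have exactly one common vertex, namely $m(x,y,z)$.
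\end{proof}

\section{Path quotients and consequences}\label{sec:paths}
Let $h:H\to C$ be the inverse of $\Phi$. Its coordinates $h_f$ are the heights described in the introduction: a flip of $f$ changes $h_f$ by one and changes no other coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
If $q_f(M)=q_f(N)$, then $M$ and $N$ are joined by a path with no flip of $f$, so $h_f(M)=h_f(N)$. Conversely, if $h_f(M)=h_f(N)$, then \eqref{eq:isometric} shows that $h_f$ is constant along a shortest $M$--$N$ path, so $q_f(M)=q_f(N)$. We may therefore identify $q_f$ with $h_f$. The vertices of $T_f$ are now integers, and each edge joins two consecutive ones. As $T_f$ is connected, it is a path. Finally, \eqref{eq:isometric} gives
\begin{equation}\label{eq:distance}
 d_H(M,N)=\sum_{f\in\F}|h_f(M)-h_f(N)|,
\end{equation}
and the right side is the distance in the product of the paths $T_f$.
\end{proof}

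The hypercube embedding of Tratnik and Ye records the parity of the number of flips of each face, so it is $h$ modulo $2$. This recovers a criterion of Wang and Kang \cite[Corollary~5.1]{WangKang}.

\begin{corollary}\label{cor:parity}
The map $h\bmod2$ is an isometry into the hypercube $\{0,1\}^{\F}$ exactly when no $T_f$ has more than two vertices.
\end{corollary}
\begin{proof}
The distance in the hypercube counts the odd terms of the sum in \eqref{eq:distance}. This count equals the sum exactly when every term is $0$ or $1$.
\end{proof}

As noted in \cite{WangKang}, Theorem~\ref{thm:main} includes the fullerene conjecture of \cite{TratnikPletersek}, since the pentagons of a fullerene are never flipped. Our proof also reaches some cases with $\F=\F(G)$, such as the toroidal grids $C_{2k}\mathbin{\square}C_{2l+1}$.

\begin{corollary}\label{cor:allfaces}
If $\Sigma$ is orientable and $G$ is not bipartite, then the components of $R(G;\F)$ are median for every set $\F$ of even faces.
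\end{corollary}
\begin{proof}
Section~\ref{sec:heights} uses the hypothesis $\F\ne\F(G)$ only through the independence of the $\chi_f$. So suppose that $\sum_f c_f\chi_f=0$ is a nontrivial relation. By Lemma~\ref{lem:independence}, applied to its support, every face of $G$ belongs to $\F$ and has $c_f\ne0$. Each edge $e$ must then lie on two distinct faces, whose terms $c_f\chi_f(e)$ have opposite signs. Orient $\Sigma$, and direct $e$ so that the face with the positive term is on its left.

Two edges that are consecutive around a vertex $v$ are also consecutive on the boundary cycle of the face $f$ between them. They have opposite signs in $c_f\chi_f$, so $f$ is on the left of one and on the right of the other. This means that both enter $v$ or both leave $v$. Every vertex is thus a source or a sink, and $G$ is bipartite, a contradiction.
\end{proof}

Neither hypothesis of Corollary~\ref{cor:allfaces} can be omitted.

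\begin{example}
The $2\times3$ grid graph in the sphere has three perfect matchings, and any two differ by a flip of one of its three faces \cite[Figure~1]{TratnikYe}. The same is true of the nonbipartite graph $K_4$, embedded in the projective plane with its three $4$-cycles as face boundaries. In both cases $R(G;\F(G))$ is a triangle, and a triangle is not median.
\end{example}

\subsection*{Declaration of AI assistance}
This paper, including its proofs, was written by an AI system.

\end{document}
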